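\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\D}{{\mathbb{D}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\SK}{{\mathcal{K}}}
\newcommand{\SR}{{\mathcal{R}}}
\newcommand{\SX}{{\mathcal{X}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\sse}{\subseteq}
\newcommand{\lr}{\longrightarrow}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\tw}{\operatorname{tw}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{The Homotopy Type of the Space of Engel Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\SD)$ be an arbitrary Engel 4-manifold. We determine the weak homotopy type of the space of all its Engel knots, the closed orbits of the kernel included. It is obtained from the space of formal Engel knots by attaching a sublevel set of an explicit function on a space of broken orbits. We deduce a sharp range of degrees in which the h-principle holds, and we compute the contribution of isolated orbits.
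\end{abstract}
\maketitle

\section{Introduction}

An Engel structure on a 4-manifold $M$ is a plane field $\SD$ such that $\SD^2=[\SD,\SD]$ has rank three and $[\SD,\SD^2]=TM$. Its kernel is the line field $\SW\sse\SD$ whose flows preserve $\SD^2$, and the orbits of $\SW$ are called characteristics. Let $\SE=\SE(M,\SD)$ be the space of Engel knots, that is, of embeddings $S^1\to M$ tangent to $\SD$. Let $\SE^f$ be the space of formal Engel knots: embeddings together with a homotopy of their derivative, through monomorphisms, to one with values in $\SD$. Both spaces carry the $C^\infty$-topology, and the constant homotopy defines the scanning map $s:\SE\to\SE^f$.

Write $\SE^g\sse\SE$ for the complement of the closed characteristics. Casals and del Pino \cite[Theorem 1]{CP} proved that
\begin{equation}\label{eq:CP}
s:\SE^g\lr\SE^f\quad\mbox{is a weak homotopy equivalence.}
\end{equation}
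Mart\'inez-Aguinaga and del Pino \cite{MP} extended this to bracket-generating distributions, again after discarding the singular curves. Something must be discarded, since characteristics can be rigid \cite{BH}. Del Pino and Presas \cite{PP} showed that they can form additional path components, and that this does not happen for generic $\SD$. In this article we discard nothing and compute the homotopy type of $\SE$ itself, for every Engel structure.

Call a closed characteristic \emph{resonant} if its linearised holonomy acts trivially on the line $TM/\SD^2$. Fix a line field $\SV$ with $\SD=\SW\oplus\SV$. A \emph{broken characteristic} is a chain of characteristic arcs, joined by small jumps along $\SV$, which closes up to a small gap transverse to $\SD^2$. The gap has a natural sign. Precise definitions are given in Sections \ref{sec:pre} and \ref{sec:proof}.

\begin{theorem}\label{thm:main}
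Let $(M,\SD)$ be an Engel 4-manifold. There are finite-dimensional manifolds $B_1\sse B_2\sse\cdots$ of broken characteristics, with direct limit $B$ and gap function $\phi:B\to\R$, and a map $\varsigma:B\to\SE^f$, such that $\SE(M,\SD)$ is weakly equivalent to the homotopy pushout
\[ \SE^f\cup_{\{\phi<0\}}\{\phi\le0\}. \]
The scanning map corresponds to the retraction onto $\SE^f$ given by $\varsigma$. The critical points of $\phi$ on its zero level are the resonant closed characteristics, oriented and based. If these form a compact set, $B$ can be replaced by a single $B_n$.
\end{theorem}

In particular
\[ H_*(\SE)\cong H_*(\SE^f)\oplus H_*(\{\phi\le0\},\{\phi<0\}), \]
and the isotopy classes of Engel knots are the formal classes together with the path components of $\{\phi\le0\}$ on which $\phi$ vanishes identically. Only resonant characteristics contribute, and the next two results describe how.

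Two points of a characteristic are \emph{conjugate} if the linearised holonomy between them preserves $\SD/\SW$. The \emph{twisting number} $\tw(\gamma)\ge0$ of a closed characteristic is the average number, per period, of points conjugate to a given one.

\begin{theorem}\label{thm:range}
Let $j\ge1$ be an integer. If $\tw(\gamma)>j$ for every resonant closed characteristic, then $s:\SE\to\SE^f$ induces a bijection on $\pi_i$ for all $i<j$. For every $j$, this fails if either inequality is made non-strict.
\end{theorem}

In Subsection \ref{ssec:reduced} we attach to a closed characteristic a function $\psi$ on a transverse 3-disc $\Sigma$, its reduced gap, and a count $m\ge0$ of conjugate points. Let $C_\gamma$ be the mapping cone of the inclusion $\{\psi<|x|^2\}\sse\{\psi\le|x|^2\}$ of subsets of $\Sigma\times\R^m$.

\begin{theorem}\label{thm:isolated}
Suppose that the resonant closed characteristics form a discrete set of unparametrised knots. Then $\SE$ is weakly equivalent to $\SE^f$ with a copy of $O(2)\times C_\gamma$ attached along $O(2)\times\{\mathrm{vertex}\}$ for each of them. The scanning map is a weak equivalence if and only if every $C_\gamma$ is weakly contractible. Moreover:
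\begin{itemize}
\item[(a)] If $\SD$ is real analytic, take $\psi$ analytic and let $\Lambda$ be the part of a small sphere in $\Sigma$ where $\psi<0$. Then $C_\gamma$ is equivalent to the join $\Lambda*S^m$. This is a wedge of spheres of dimensions between $m$ and $m+3$, and it is contractible exactly when $\Lambda$ is a disc.
\item[(b)] Suppose that $\gamma$ is an isolated fixed point of its return map, and that the eigenvalue $1$ is algebraically simple. Then $C_\gamma$ is equivalent to $S^\mu$, to $S^{\mu+1}$ or to a point, according as the displacement $\Delta$ of Subsection \ref{ssec:isolated} is positive, is negative or changes sign. Here $\mu=\tw(\gamma)$ if this is an integer. Otherwise $\mu$ is the odd integer nearest to $\tw(\gamma)$ if $\SD|_\gamma$ is orientable, and the nearest even one if it is not.
\end{itemize}
\end{theorem}

The sphere $S^0$ accounts for a rigid knot. The higher spheres come from characteristics which can be deformed and which nevertheless obstruct the h-principle. In Section \ref{sec:prol} we show that every smooth function on a suitable closed 3-manifold occurs as a reduced gap, so the sublevel sets in Theorem \ref{thm:main} can be very wild. We do not treat knots relative to a part of their domain.

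\subsection{Credits} The equivalence \eqref{eq:CP} is an input to our proof. The role of conjugate points and of the Morse index in rigidity is due to Bryant--Hsu \cite{BH} and Agrachev--Sarychev \cite{AS}; see \cite{Mit} for closed characteristics. The closest local result is that of Agrachev--Boarotto \cite{AB}: near a nice singular arc with non-conjugate ends, the horizontal paths with the same ends form a quadratic cone. Here the curves are closed and smooth, and any degeneracy is allowed. Our gap functional is the action of Herglotz \cite{He}. Its reduction imitates broken geodesics \cite{Mi} and contact generating functions \cite{Gi,OY}, and resonant characteristics are the discriminant points of the holonomy in the sense of Givental \cite{Gi}. The coordinate change in Lemma \ref{lem:normal} is a variant of a device of Tougeron \cite{Tou}.

\section{Preliminaries}\label{sec:pre}

\subsection{Homotopy pushouts}\label{ssec:pushouts}

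Given an open subset $A^0\sse A$ and a map $A^0\to T$, we write $T\cup_{A^0}A$ for the double mapping cylinder. Its weak homotopy type is invariant under weak equivalences of the three spaces and homotopies of the attaching map. A map of pairs $(E,E^0)\to(A,A^0)$ is \emph{excisive} if $A^0\cup_{E^0}E\to A$ is a weak equivalence. In that case $T\cup_{E^0}E\to T\cup_{A^0}A$ is one as well. Homotopy equivalences of pairs are excisive, and so is the inclusion of an open neighbourhood of $A\setminus A^0$; see \cite[Section 6.7]{tD}.

For a smooth function $F$ on a Banach manifold $X$ mapping to $\SE^f$, set
\[ P(X,F)=\SE^f\cup_{\{F<0\}}\{F\le0\}. \]
Let $C\sse F^{-1}(0)$ be a closed set containing the critical points of that level. Then $\{F\le0\}\setminus C$ is a manifold with boundary whose interior is $\{F<0\}$. Hence, for every open $U\supseteq C$,
\begin{equation}\label{eq:local}
P(X,F)\simeq\SE^f\cup_{\{F\le0\}\setminus C}\{F\le0\},\qquad P(U,F)\stackrel{\simeq}{\lr}P(X,F).
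\end{equation}

\begin{lemma}\label{lem:excisive}
Let $\pi:E\to A$ be a map with a section $\jmath$, let $A^0\sse A$ be open, and put $E^0=\pi^{-1}(A^0)$. Suppose that for each $i$ there is an open set $U_i\supseteq E\setminus E^0$ such that every map $x$ from an $i$-manifold to $U_i$ is homotopic to $\jmath\pi x$, in $E$ and over $A$. Then $\pi$ is excisive.
\end{lemma}
\begin{proof}
Thanks to the section, it suffices to show that any map $S^i\to A^0\cup_{E^0}E$ factors through $\jmath:A^0\cup_{A^0}A\to A^0\cup_{E^0}E$ up to homotopy. By excision we may assume that it takes values in $A^0\cup_{U_i\cap E^0}U_i$. On the open subset of $S^i$ which does not map to the end $A^0$, it is given by a map $x$ to $U_i$ and a cylinder coordinate. Collapse collars at both ends of the cylinder and then apply the homotopy of $x$.
\end{proof}

\subsection{Monge charts}

Fix a Riemannian metric with $\SV\perp\SW$. We work on the double cover $\widetilde M$ formed by the unit vectors of $\SW$, where $\SW$ is spanned by a tautological vector field $W$. Let $V$ be a unit section of $\SV$ and $Y=[V,W]$. The field $[V,Y]$ is transverse to $\SD^2$ and does not depend on the sign of $V$. Fix a vector field $R$ pointing to the same side of $\SD^2$. Let $\eta$ and $\alpha$ be the forms dual to $Y$ and $R$ in the frame $(W,V,Y,R)$, so that $\alpha([V,Y])>0$. Flows are written $e^{tX}$.

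The field $V$ is only defined up to sign. Quantities which change sign with it are to be read as twisted by the flat line bundle $\SV$, and all our constructions respect this.

Let $Z\sse\widetilde M\times\R^+$ be the set of pairs $(p,T)$ such that $p$ has minimal period $T$ under $W$. This is the space of oriented and based closed characteristics. It is locally closed, because embeddedness is an open condition. Let $\SR\sse Z$ be the closed subset of resonant ones. Near $Z$, the equation $\langle\exp_p^{-1}(e^{TW}p),W\rangle=0$ defines a 4-manifold $S$ on which $(p,T)\mapsto p$ is a local diffeomorphism. We denote its points by $p$ and shrink it around $Z$ when necessary. In particular $Z$ is closed in $S$.

Choose a smooth function $0<\e<T$ on $S$ such that the characteristic arc of length $\e(p)$ from $p$ contains no conjugate pair. Reparametrise the orbit of $p$, and interpolate over $[\frac58,\frac78]$ between its forward and backward parts. This gives a smooth family of embedded loops $\gamma_p$, parametrised by $\R/\Z$, such that:
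\begin{itemize}
\item[-] $\gamma_p$ follows the orbit of $p$ near $[0,\frac12]$, with $\gamma_p(0)=p$ and $\gamma_p(\frac12)=e^{\e W}p$,
\item[-] $\gamma_p$ parametrises the closed orbit of $p$ if $p\in Z$.
\end{itemize}
A knot which is nowhere orthogonal to $\SD$ becomes a formal Engel knot by moving its derivative linearly to its orthogonal projection. Thus $p\mapsto\gamma_p$ defines a map $\varsigma:S\to\SE^f$. Every space over $S$ is mapped to $\SE^f$ through $\varsigma$.

Continue $V$ along $\gamma_p$ and use the tubular coordinates
\[ (t,y,u,z)\longmapsto e^{uV}e^{yY}e^{zR}\gamma_p(t),\qquad (t+1,y,u,z)\sim(t,\pm y,\pm u,z). \]
The sign is $+$ exactly when $\SD$ is orientable along $\gamma_p$. We have $V=\dd_u$ and $\SD=\langle\dd_u,\dd_t+v\dd_y+L\dd_z\rangle$ for some functions $v$ and $L$. Let $p\in Z$ and write $\gamma_p'=aW$. Bracketing the second generator twice with $\dd_u$ shows that, along $\gamma_p$,
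\[ dy=\eta,\quad dz=\alpha,\quad \dd_uv=a>0,\quad \dd_uL=0,\quad \dd_u^2L=a\,\alpha([V,Y]). \]
So we can replace the coordinate $u$ by $v$. We obtain charts, depending smoothly on $p\in S$, in which
\[ \SD=\ker(dy-v\,dt)\cap\ker(dz-L(p;t,y,v,z)\,dt),\qquad L_{vv}>0. \]
Along $\gamma_p$, $p\in Z$, we have $aL_{vv}=\alpha([V,Y])$. Since $\SD^2=\SD\oplus\langle\dd_y+L_v\dd_z\rangle$, the characteristics are the solutions of
\begin{equation}\label{eq:char}
y'=v,\qquad z'=L,\qquad (L_v)'=L_y+L_zL_v.
\end{equation}

\subsection{The gap functional}

Consider pairs $(p,y)$, where $p\in S$ and $y$ is a Lipschitz function on $[0,1]$ vanishing at $0$, $\frac12$ and $1$. They form a Banach bundle over $S$ for the norm $|y|=\|y'\|_{L^\infty}$. We also use the weaker Hilbert norm $\|y\|=\|y'\|_{L^2}$. On an open neighbourhood $\SX$ of $Z=Z\times\{0\}$ define the smooth function
\[ F(p,y)=z(1),\qquad\mbox{where }z'=L(p;t,y,y',z),\quad z(0)=0. \]
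We call $y$ \emph{smooth} if its extension by $y(t+1)=\pm y(t)$ is smooth. Let $\SK$ be the set of $(p,y)\in\SX$ with $y$ smooth and $F(p,y)=0$, endowed with the $C^\infty$-topology. Each of its elements is an Engel knot $t\mapsto(t,y,y',z)$. Let $\Diff_*$ be the contractible group of orientation preserving diffeomorphisms of $S^1$ fixing $0$.

\begin{lemma}\label{lem:chart}
For some open neighbourhood $\SK'$ of $Z$ in $\SK$, reparametrisation defines an open embedding $\SK'\times\Diff_*\to\SE$ taking $Z\times\Diff_*$ onto $\SE\setminus\SE^g$, and $s|_{\SK'}$ is homotopic to $\varsigma$.

If $\Sigma\sse S$ is a 3-disc through $p_0\in Z$ transverse to $W$, then $\SK|_\Sigma\times\Diff(S^1)\to\SE$ is an open embedding once $\SK|_\Sigma$ is restricted to a neighbourhood of $p_0$.
\end{lemma}
\begin{proof}
A knot close to $\gamma_{p_0}$ is a graph over $t$ in the chart of every $p$ close to $p_0$. Its image is that of an element of $\SK$ over $p$ if and only if $z(0)=y(0)=y(\frac12)=0$ in this chart. At $\gamma_{p_0}$, the differentials of these three equations with respect to $p$ are $-\alpha$, $-\eta$ and $-(e^{\e W})^*\eta$. They all vanish on $W$. They are independent, because only the last is non-zero on $V$, by the choice of $\e$. So the equations have a unique solution $p\in\Sigma$ near $p_0$, continuous in the knot. This proves the second claim.

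The condition that the base point of the knot lies at $t=0$ is a fourth equation, with non-zero derivative along $W$. Hence $\SK\to\SE/\Diff_*$ is a local homeomorphism along $Z$. It maps $Z$ homeomorphically onto the set of characteristics, and the spaces are metrizable, so it is an open embedding near $Z$. Constant speed parametrisations give $\SE\cong\SE/\Diff_*\times\Diff_*$. Finally, linear interpolation in the chart between a knot and $\gamma_p$ is a homotopy from $s$ to $\varsigma$.
\end{proof}

Put $\lambda(t)=\exp\int_t^1L_z$. Differentiating the equation for $z$ in a direction $(\dot p,h)$ gives
\begin{equation}\label{eq:variations}
dF=\int_0^1\lambda\,(L_p\dot p+L_yh+L_vh')\,dt,\qquad d^2F=\int_0^1\lambda\,d^2L(\dot p,h,h',\dot z)\,dt.
\end{equation}
Both $h$ and the variation $\dot z$ are uniformly bounded by a multiple of $|\dot p|+\|h\|$. Therefore:
\begin{itemize}
\item[$(*)$] $dF$ and $d^2F$ are bounded for the norm $|\dot p|+\|h\|$, and they are continuous on $\SX$ for the corresponding operator norms.
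\end{itemize}
At a point of $Z$ we have $L_y=L_v=0$, and the second derivative in $y$ is the Sturm--Liouville form
\[ Q(h)=\int_0^1\lambda\,(L_{vv}h'^2+2L_{yv}hh'+L_{yy}h^2)\,dt. \]
Its Jacobi equation is the linearisation of \eqref{eq:char} on $\SD^2/\SW$, and a solution vanishes where the corresponding vector lies in $\SD/\SW$. So its conjugate points are those of the introduction. We recall Sturm's theory \cite[Chapter 8]{CL}. On functions supported in a closed interval, the index of $Q$ is the number of interior points conjugate to the left end, and $Q$ is non-degenerate if the ends are not conjugate. If the interval contains no conjugate pair, then $Q\ge c\|\cdot\|^2$ for some $c>0$.

\section{Reduction and Closing}\label{sec:proof}

We prove Theorem \ref{thm:main} by comparing both of its sides with $P(\SX,F)$. The reduction step retracts $\{F\le0\}$ onto broken characteristics. The closing step replaces Lipschitz curves with $F\le0$ by smooth curves with $F=0$.

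Let $t_0=0$, and let $\frac12=t_1<\dots<t_N=1$ divide $[\frac12,1]$ into $2^n$ equal parts. A \emph{broken characteristic} of order $n$ is an element of $\SX$ which solves \eqref{eq:char} on each $[t_i,t_{i+1}]$, with $y=0$ on $[0,\frac12]$. Its gap $\phi$ is the value of $F$. It is determined by $p$ and the jumps of $y'$ at $t_1,\dots,t_{N-1}$, subject to the single equation $y(1)=0$. We call it regular if this equation is submersive there. The regular ones form a manifold of dimension $N+2$.

Let $Z_n\sse Z$ be the open set where no $[t_i,t_{i+1}]$ contains a conjugate pair. These sets increase and cover $Z$. Near $Z_n$ the broken characteristics $b=(p,y_b)$ are regular, and $p,y_b(t_2),\dots,y_b(t_{N-1})$ are coordinates on them, by the implicit function theorem on each interval in turn. Let $H$ be the space of Lipschitz functions vanishing at all the $t_i$. Then $(b,h)\mapsto(p,y_b+h)$, $h\in H$, is a chart of $\SX$ near $Z_n$. In it
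\begin{equation}\label{eq:convex}
\dd_hF(b,0)=0,\qquad c\|\cdot\|^2\le\dd_h^2F(b,h)\le C\|\cdot\|^2,
\end{equation}
with uniform constants near any compact subset of $Z_n$. The equality follows from \eqref{eq:char} and \eqref{eq:variations} by integration by parts. The inequalities follow from Sturm's theory and $(*)$.

\subsection{Two Lemmas}

Let $q_i^-$ and $q_i^+$ be the points at which a broken characteristic reaches and leaves the slice $t=t_i$, where $q_0^+=p$ and $q_N^+=e^{\phi R}p$. Define the jumps $u_1,\dots,u_N$ by $q_i^+=e^{u_iV}q_i^-$, and put $u_0=\phi$. Near $Z_n$, the common zeros of $u_0,\dots,u_N$ are the points of $Z$.

\begin{lemma}\label{lem:ideal}
Near $Z_n$ there are smooth vector fields $X_j$ and functions $a_j$ such that $u_j=d\phi(X_j)+a_j\phi$ for $0\le j\le N$. The critical points of $\phi$ on its zero level are, near $Z_n$, the points of $\SR$.
\end{lemma}
\begin{proof}
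Let $\alpha_i^\pm=(q_i^\pm)^*\alpha$, $\alpha_0=\alpha_0^+$ and $\eta_i=(q_i^-)^*\eta$. The flow of $W$ preserves $\ker\alpha$, so $\alpha_{i+1}^-=\rho_i\alpha_i^+$ with $\rho_i>0$. Since $\alpha(V)=0$, the difference $\alpha_i^+-\alpha_i^-$ is $u_i$ times a smooth form. Where $u_i=0$, that form is the pullback of $\mathcal L_V\alpha$, which is $-\alpha([V,Y])\eta$ modulo $\alpha$. Since $\alpha(R)=1$, we have $\alpha_N^+=\alpha_0+d\phi-\phi\nu$ for a smooth form $\nu$. Altogether, with $\rho=\prod\rho_i$,
\begin{equation}\label{eq:first}
d\phi=(\rho-1)\alpha_0+\sum_{i=1}^Nu_i\beta_i+\phi\nu,
\end{equation}
where, along $Z_n$,
\begin{equation}\label{eq:beta}
\beta_i\equiv-\lambda(t_i)\,\alpha([V,Y])\,\eta_i\pmod{\alpha_0}.
\end{equation}
Along $Z_n$, the forms $\alpha_0,\eta_N,\eta_1$ are up to sign the three independent forms on $S$ from Lemma \ref{lem:chart}. The other $\eta_i$ restrict to $dy(t_i)$ on the fibres over $S$. Hence $\alpha_0,\beta_1,\dots,\beta_N$ are independent near $Z_n$.

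For $j\ge1$, evaluate \eqref{eq:first} on a field $X_j$ with $\alpha_0(X_j)=0$ and $\beta_i(X_j)=\delta_{ij}$. For $j=0$ take $X_0=0$ and $a_0=1$. This proves the first claim. It follows that $\phi=d\phi=0$ if and only if all the $u_j$ vanish and $\rho=1$, which is resonance.
\end{proof}

By \eqref{eq:convex}, the critical points of $F$ near $Z_n$ are those of $\phi$. We shrink $\SX$ so that $\SR$ is the whole critical set of $F$ on its zero level.

The fibrewise minima in \eqref{eq:convex} have corners. The second lemma finds other coordinates, in which the minima are smooth.

\begin{lemma}\label{lem:normal}
Let $K\sse Z_n$ be compact. A neighbourhood of $K$ in $\SX$ has coordinates $(b,k)$, where $b$ is a broken characteristic near $K$ and $k\in H$, $|k|<r$, such that:
\begin{itemize}
\item[(1)] A point $b\in Z$ has coordinates $(b,0)$.
\item[(2)] $y$ is smooth if and only if $k$ is, and on such elements the coordinates are a homeomorphism for the $C^\infty$-topology.
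\item[(3)] The product $G$ of $F$ with a suitable positive function satisfies $\dd_kG(b,0)=0$ and $2c\|\cdot\|^2\le\dd_k^2G(b,k)\le2C\|\cdot\|^2$, for some $c,C>0$.
\end{itemize}
\end{lemma}
\begin{proof}
We first round the corners. Near $t_i$, $1\le i\le N$, extend the two adjacent arcs of $y_b$ as solutions $y^-$, $y^+$ of \eqref{eq:char}; at $t_N=1$ we take $y^+=0$, with $z=0$. They have the same value at $t_i$, and their other initial conditions differ by smooth combinations of $u_i$ and $u_0$. Therefore
\[ y^+-y^-=\sum_ju_j(b)\,w_{ij}(b,t),\qquad w_{ij}(b,t_i)=0, \]
with $w_{ij}$ smooth. Fix a smooth $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Replace $y_b$ near $t_i$ by $y^-+\chi((t-t_i)/\delta)(y^+-y^-)$. The result is a smooth function
\[ y_b+d_b,\qquad d_b=\sum_ju_j(b)\,e_j(b), \]
where $e_j(b)\in H$ is smooth in $b$. The derivative of $e_j$ is bounded independently of $\delta$ and is supported in a set of length $O(\delta)$. Thus $\|e_j\|=O(\sqrt\delta)$. Here and below, the estimates are uniform on $K$, and forms on $H$ are measured with $\|\cdot\|$.

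Set $F_1(b,k)=F(b,d_b+k)$ and $\tilde\phi=F_1(\cdot,0)$. Taylor's formula and \eqref{eq:convex} give
\[ \dd_kF_1(b,0)=\sum_ju_j\ell_j,\qquad\tilde\phi=\phi+\sum_{i,j}m_{ij}u_iu_j, \]
with smooth coefficients $\ell_j=O(\sqrt\delta)$ and $m_{ij}=O(\delta)$. By Lemma \ref{lem:ideal}, the functions $d\tilde\phi(X_j)+a_j\tilde\phi$ are obtained from the $u_j$ by a smooth matrix which is $I+O(\delta)$ on $K$. Inverting it, we get $u_j=d\tilde\phi(\tilde X_j)+\tilde a_j\tilde\phi$ near $K$, where $\tilde X_j$ and $\tilde a_j$ are bounded on $K$ independently of $\delta$. Define
\[ A_bk=\sum_j\ell_j(k)\tilde X_j,\qquad a_bk=\sum_j\ell_j(k)\tilde a_j, \]
\[ G(b,k)=(1-a_bk)\,F_1(\exp_b(-A_bk),k), \]
using any metric on the manifold of broken characteristics. The map $(b,k)\mapsto(\exp_b(-A_bk),k)$ fixes $\{k=0\}$ and is a diffeomorphism near $K$. It does not alter $k$, so (1) and (2) hold. Moreover
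\[ \dd_kG(b,0)k=\sum_ju_j\ell_j(k)-d\tilde\phi(A_bk)-\tilde\phi\,a_bk=0. \]
Let $b\in K$. In the coordinates $(b,h)$, the ray in the direction $k$ has initial velocity $(0,k)+O(\sqrt\delta)\|k\|$. Its acceleration lies in $H$, on which $dF(b,0)$ vanishes. By $(*)$,
\[ \dd_k^2G(b,0)=\dd_h^2F(b,0)+O(\sqrt\delta). \]
Fix $\delta$ so small that this form is coercive on $K$. By $(*)$ again, $\dd_k^2G$ is continuous in operator norm, and (3) follows after shrinking the neighbourhood.
\end{proof}

\subsection{Reduction}

For an open set $\Omega\sse Z$, a subscript $\Omega$ indicates that the characteristics in $Z\setminus\Omega$ have been removed. This defines open subsets $\SX_\Omega$, $\SK_\Omega$ and $\SE_\Omega$. Every $\Omega$ is an increasing union of open sets with compact closure in $\Omega$, and homotopy groups commute with increasing open unions. So the weak equivalences below need only be checked when $\overline\Omega$ is a compact subset of some $Z_n$.

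Let $B_n$ consist of $Z_n$ and of the regular broken characteristics of order $n$, outside $Z$, at which $(\phi,d\phi)\ne0$. By Lemma \ref{lem:ideal} it is open among the regular ones, hence a manifold. The critical set of its zero level is $\SR\cap Z_n$. The defining conditions pass from order $n$ to order $n+1$, so $B_n\sse B_{n+1}$. Let $B$ be the direct limit.

By \eqref{eq:convex}, scaling $h$ to zero does not increase $F$. Near a compact subset of $Z_n$, it therefore deformation retracts the pair $(\{F\le0\},\{F<0\})$ onto $(\{\phi\le0\},\{\phi<0\})$. Using \eqref{eq:local}, and then passing to the limit, we get weak equivalences
\begin{equation}\label{eq:reduction}
P(B_n,\phi)\stackrel{\simeq}{\lr}P(\SX_{Z_n},F),\qquad P(B,\phi)\stackrel{\simeq}{\lr}P(\SX,F).
\end{equation}

\subsection{Closing the gap}

\begin{proposition}\label{prop:closing}
For every open $\Omega\sse Z$ we have $\SE_\Omega\simeq P(\SX_\Omega,F)$, compatibly with inclusions of open sets and with the maps to $\SE^f$. In particular, $\SE_\Omega\to\SE$ is a weak equivalence whenever $\Omega\supseteq\SR$.
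\end{proposition}
\begin{proof}
Lemma \ref{lem:chart}, excision and \eqref{eq:CP} give $\SE_\Omega\simeq\SE^f\cup_{\SK\setminus Z}\SK_\Omega$. By \eqref{eq:local}, which also gives the last claim, it remains to prove that the inclusion $\SK_\Omega\to\{F\le0\}\cap\SX_\Omega$ is excisive for the complements of $Z$. We may assume that $K=\overline\Omega$ is compact and work in the coordinates of Lemma \ref{lem:normal}, with $Z\setminus\Omega$ removed.

Let $A=\{\tilde\phi\le0\}$, where $\tilde\phi=G(\cdot,0)$. The function $G$ increases strictly along rays in $k$, and
\[ c\|k\|^2\le G(b,k)-\tilde\phi(b)\le C\|k\|^2. \]
So $\pi(b,k)=b$ is a deformation retraction of $\{G\le0\}$ onto $A$, and $\pi^{-1}(Z)=Z$. It suffices to apply Lemma \ref{lem:excisive} to the restriction of $\pi$ to $E=\{G=0,\ k\mbox{ smooth}\}$, with the $C^\infty$-topology.

Put $d=(-\tilde\phi/c)^{1/2}$ on $A$ and $c'=(C/c)^{1/2}$. On $E$ we have $\|k\|\le d\le c'\|k\|$. If $|k|<r$ and $\|k\|\ge d>0$, then $G(b,k)\ge0$, and the segment from $(b,0)$ to $(b,k)$ contains a unique zero $\Pi(b,k)$ of $G$. It depends continuously on $(b,k)$.

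Choose a finite-dimensional space $H_0\sse H$ of smooth functions with $\dim H_0>N+2$. It gives a vector bundle over the broken characteristics, twisted by $\SV$, which has a unit section $e_0$. After shrinking the base around $\Omega$, define the section $\jmath(b)=\Pi(b,de_0)$, with $\jmath(b)=(b,0)$ where $d=0$.

Given $i$, enlarge $H_0$ to a space $H_1\sse H$ of smooth functions of finite dimension at least $i+2$. Let $U_i\sse E$ be the neighbourhood of $\Omega$ on which $2c'|k|+2d|e|<r$ for all $e\in H_1$ with $\|e\|=1$. Consider a map $(b,k)$ from an $i$-manifold to $U_i$, and let $O$ be the open set where $d>0$.

On $O$, project $k/\|k\|$ orthogonally to $H_1$. By general position, a perturbation of size at most $\frac12$ makes this projection nowhere zero. Normalising it gives a unit section $e$ of $H_1$ over $O$ with $\langle e,k\rangle\ge-\frac12\|k\|$. Consequently
\[ \|ak+a'e\|\ge\tfrac12\max(a\|k\|,a')\qquad\mbox{for }a,a'\ge0. \]
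Since $\dim H_1\ge i+2$, the section $e$ is homotopic to $e_0$ through unit sections. Follow the two segments
\[ 2c'k\ \lr\ 2c'k+2de\ \lr\ 2de, \]
and then this homotopy from $2de$ to $2de_0$. The path stays in $\{|k|<r,\ \|k\|\ge d\}$. Its image under $\Pi$ is a homotopy in $E$, over $A$, from $(b,k)$ to $\jmath(b)$.

Extend it by the constant homotopy outside $O$. At a boundary point of $O$, the function $d$ tends to zero and $k$ tends to zero in $C^\infty$. The unit sections stay in a compact set of smooth functions, and $\Pi$ multiplies by a factor at most one. Hence the extension is continuous in the $C^\infty$-topology, and Lemma \ref{lem:excisive} applies.
\end{proof}

Proposition \ref{prop:closing} with $\Omega=Z$, together with \eqref{eq:reduction}, gives $\SE\simeq P(B,\phi)$. If $\SR$ is compact then it lies in some $Z_n$, and $\SE\simeq\SE_{Z_n}\simeq P(B_n,\phi)$. This proves Theorem \ref{thm:main}.\hfill$\square$

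\section{The Contribution of a Characteristic}

\subsection{Twisting and connectivity}

We prove the first claim of Theorem \ref{thm:range}; sharpness is shown in Section \ref{sec:prol}. We use the following form of \cite[Theorem 2.3]{To}. Let $C$ be a closed subset of a metrizable space $A$. Suppose that every neighbourhood $U$ of a point of $C$ contains a neighbourhood $U'$ such that all maps $(\D^i,\dd\D^i)\to(U',U'\setminus C)$, $i<j$, can be deformed in $(U,U\setminus C)$ into $U\setminus C$. Then $(A,A\setminus C)$ is $(j-1)$-connected.

On the universal cover of a closed characteristic, the map sending a point to its $j$-th conjugate point is monotone and commutes with translation by the period. If it moved some point by a period or more, we would have $\tw\le j$. So every $p\in\SR$ has $j$ conjugate points within less than a period. Choosing $\e$ small, we can assume that $\gamma_p(\frac12)$ has $j$ conjugate points in $(\frac12,1)$ for all $p\in\SR$.

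The fibre of $B_n\to S$ at $p\in Z_n$ is tangent to the broken Jacobi fields supported in $[\frac12,1]$. These are $Q$-orthogonal to $H$, where $Q$ is positive. Thus the fibrewise Hessian of $\phi$ has the same index and nullity as $Q$ on functions supported in $[\frac12,1]$. At a point of $\SR$ the index is at least $j$, and the Morse lemma with parameters gives local coordinates in which
\[ \phi=\phi_0(w)-|x|^2,\qquad x\in\R^j,\qquad\SR\sse\{x=0\}. \]
Let $(w,x):\D^i\to\{\phi\le0\}$ be a small disc, $i<j$. The map $x/|x|$ goes from an open subset of $\D^i$ to $S^{j-1}$, so it is homotopic to a constant $x_0$. Perform this homotopy keeping $w$ and $|x|$ fixed, which does not change the preimage of $\SR$. Then add a small positive multiple of $x_0$ to $x$, which moves the disc into $\{\phi<0\}$.

It follows that $(\{\phi\le0\},\{\phi\le0\}\setminus\SR)$ is $(j-1)$-connected in each $B_n$. By \eqref{eq:local} so is $(P(B,\phi),\SE^f)$. Since $s$ is a retraction onto $\SE^f$, it is bijective on $\pi_i$ for $i<j$.\hfill$\square$

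\subsection{The reduced gap}\label{ssec:reduced}

Let $\Omega\sse Z_n$ be an open set on which $\gamma_p(1)$ is not conjugate to $\gamma_p(\frac12)$, and on which exactly $m$ points between them are. Any given point of $Z$ has such a neighbourhood for a suitable $\e$, since conjugate points are isolated. For $p$ near $\Omega$ the equation
\begin{equation}\label{eq:psi}
e^{u'V}e^{T'W}e^{uV}e^{\e W}p=e^{\psi R}p
\end{equation}
has a unique solution $(u,T',u',\psi)$ near $(0,T-\e,0,0)$, because the derivatives in the four unknowns are independent. We call $\psi(p)$ the \emph{reduced gap}.

\begin{lemma}\label{lem:reduced}
Near $\Omega$, the manifold $B_n$ is identified over $S$ with a neighbourhood of the zero section in a sum of two Euclidean vector bundles, in such a way that $\phi=\psi(p)-|x|^2+|x'|^2$. The variable $x$ ranges over $\SV^{\oplus m}$.
\end{lemma}
\begin{proof}
By \eqref{eq:variations}, the fibrewise critical points of $\phi$ are those with $u_2=\dots=u_{N-1}=0$. These are the solutions of \eqref{eq:psi}. As seen above, the fibrewise Hessian is non-degenerate of index $m$, so the Morse lemma with parameters applies. Over $\Omega$, the negative bundle is isomorphic to the span of the first $m$ Dirichlet eigenfunctions of $Q$ on $[\frac12,1]$. The eigenvalues are simple, and the derivative at $\frac12$ identifies each eigenline with $\SV$.
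\end{proof}

Scaling $x'$ to zero preserves $\{\phi\le0\}$ and $\{\phi<0\}$, so this variable can be discarded.

\subsection{Isolated characteristics}\label{ssec:isolated}

We prove Theorem \ref{thm:isolated}. For each resonant $\gamma$ choose an orientation, a base point $p_0$ and a small transverse disc $\Sigma\sse S$ through $p_0$. Lemma \ref{lem:chart} provides pairwise disjoint neighbourhoods of these knots in $\SE$, modelled on $\SK|_\Sigma\times\Diff(S^1)$. By Proposition \ref{prop:closing}, their union with $\SE^g$ is weakly equivalent to $\SE$.

Section \ref{sec:proof} applies without change with $\Sigma$ in place of $S$, because the forms $\alpha_0,\eta_1,\dots,\eta_N$ remain independent. With Lemma \ref{lem:reduced}, it allows us to replace each neighbourhood by $O(2)\times\{\psi\le|x|^2\}$, attached along $O(2)\times\{\psi<|x|^2\}$. The attaching map factors through $O(2)\times\Sigma\simeq O(2)$. This gives the stated description of $\SE$.

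If every $C_\gamma$ is weakly contractible, $s$ is a weak equivalence. Conversely, the pushout retracts onto $C_\gamma$ by a map which is constant on $\SE^f$. If the inclusion of $\SE^f$ is a weak equivalence, $C_\gamma$ is therefore weakly contractible.

\begin{lemma}\label{lem:join}
Let $\psi$ be a continuous function on a disc $\Sigma$, and suppose that $\{\psi\le0\}$ is a strong deformation retract of $\Sigma$. Then the mapping cone of $\{\psi<|x|^2\}\sse\{\psi\le|x|^2\}$, $x\in\R^m$, is weakly equivalent to $\{\psi<0\}*S^m$.
\end{lemma}
\begin{proof}
Apply the retraction, lengthening $x$ just enough to preserve $\psi\le|x|^2$. This deforms $\{\psi\le|x|^2\}$ onto $\{\psi\le0\}\times\R^m$, which is contractible. The set $\{\psi<|x|^2\}$ is covered by its open subsets $\{\psi<0\}\times\R^m$ and $\{x\ne0\}\simeq S^{m-1}$. Their intersection is equivalent to $\{\psi<0\}\times S^{m-1}$. Hence it is equivalent to $\{\psi<0\}*S^{m-1}$, and the mapping cone is its unreduced suspension.
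\end{proof}

\subsubsection{The analytic case} Take $\e$ constant, and the metric and $R$ analytic near the arc of length $\e$. Then $\psi$ is analytic. By the triangulation and local conic structure theorems for semianalytic sets \cite{Lo,BV}, in a small ball $\{\psi\le0\}$ is a contractible subpolyhedron and $\{\psi<0\}\simeq\Lambda$. Lemma \ref{lem:join} gives $C_\gamma\simeq\Lambda*S^m$.

This is $S^m$ if $\Lambda$ is empty and $S^{m+3}$ if $\Lambda=S^2$. Otherwise $\Lambda$ is equivalent to a finite graph, with Betti numbers $b_0$ and $b_1$. Then $C_\gamma$ is a wedge of $b_0-1$ copies of $S^{m+1}$ and $b_1$ copies of $S^{m+2}$. This proves (a).

\subsubsection{The case of a simple eigenvalue} We work on $B_n|_\Sigma$. At $p_0$, the vectors of $\ker\alpha_0$ are the broken Jacobi fields $J$ with $J(t+1)=\pm J(t)$. Here $J(t_i)=\eta_i$, and $J'$ jumps at $t_i$ by $[J']_i=a\,du_i$. The hypothesis says that no such field is unbroken, except $J=0$. Hence $\Gamma=\{u_1=\dots=u_N=0\}$ is a curve transverse to $\ker\alpha_0$.

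This curve consists of the points $p\in\Sigma$ whose characteristic returns to a point $e^{\Delta R}p$. The function $\Delta=\phi|_\Gamma$ is the \emph{displacement}. Its zeros are fixed points of the return map, so $p_0$ is an isolated zero.

By \eqref{eq:first} and \eqref{eq:beta}, the Hessian of $\phi$ on $\ker\alpha_0$ is
\[ \sum_idu_i\,\beta_i=-\sum_i(\lambda L_{vv})(t_i)\,[J']_i\,J(t_i)=Q(J). \]
The last equality is integration by parts, using that $\lambda$ is periodic by resonance. This form is non-degenerate. As $Q$ is positive on $H$, its index is the number of negative eigenvalues of $Q$ on periodic functions if $\SD|_\gamma$ is orientable, and on antiperiodic ones otherwise.

We count these with the oscillation theorem for periodic Sturm--Liouville equations \cite[Chapter 8, Section 3]{CL}. The average number of zeros per period is a continuous non-decreasing function of the spectral parameter, equal to $\tw(\gamma)$ at zero. It vanishes on a half-line, and equals each positive integer on a compact interval, possibly a point. The periodic eigenvalues are the ends of the intervals of even level, and the antiperiodic ones are the ends of those of odd level, with multiplicity. Thus the index is $\mu$.

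Choose a retraction onto $\Gamma$ with fibres tangent to $\ker\alpha_0$ along $\Gamma$. Choose a positive function $U$ with $U=1$ and $dU|_{\ker\alpha_0}=-\nu$ along $\Gamma$. By \eqref{eq:first}, $\Gamma$ is the fibrewise critical set of $U\phi$. The Morse lemma with parameters gives
\[ U\phi=\Delta-|x|^2+|x'|^2,\qquad x\in\R^\mu. \]
By Lemma \ref{lem:join}, $C_\gamma\simeq\{\Delta<0\}*S^\mu$. In the three cases of (b), the set $\{\Delta<0\}$ is empty, a pair of intervals or a single interval. This completes the proof of Theorem \ref{thm:isolated}.\hfill$\square$

\section{Cartan Prolongations and their Perturbations}\label{sec:prol}

Let $(M_0,\xi=\ker\vartheta)$ be a closed connected contact 3-manifold with a framing $X_1,X_2$ of $\xi$ such that $d\vartheta(X_1,X_2)=1$. Given $h\in C^\infty(M_0)$, let $X_h$ be the contact vector field with $\vartheta(X_h)=h$. For an integer $n\ge1$ and small $\kappa>0$, the fields
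\[ W=\dd_\theta+\kappa X_h,\qquad V=\cos(n\pi\theta)X_1+\sin(n\pi\theta)X_2 \]
span an Engel structure on $M=M_0\times\R/\Z$, with kernel $\langle W\rangle$ and $\SD^2=\langle W\rangle\oplus\xi$. For $h=0$ it is the Cartan prolongation with $n$ projective turns; compare the mapping tori of \cite[Section 4]{PP}. A subscript $1$ will denote knots of degree one over $\R/\Z$.

\begin{theorem}\label{thm:prol}
For every $h$ and $n$, and all sufficiently small $\kappa$,
\[ \SE_1\simeq\SE^f_1\cup_{\{h<|x|^2\}}\{h\le|x|^2\}, \]
where $x$ ranges over the total space of $\SV^{\oplus(n-1)}\to M$.
\end{theorem}
\begin{proof}
Make $W$ and $V$ orthonormal and take $\e=1/(2n)$. Since $\vartheta([V,Y])=n\pi+O(\kappa)$, we can take $R$ to be the Reeb field. For $\kappa=0$, two points are conjugate when $\theta$ differs by a multiple of $1/n$. So for small $\kappa$ Lemma \ref{lem:reduced} applies, with $m=n-1$, to the compact set of closed characteristics of degree one, and \eqref{eq:psi} defines $\psi$ on all of $M$. Up to homotopy, $\varsigma$ extends to $M$ by sending a point to the circle through it. By \eqref{eq:local}, it suffices to find an isotopy of $M$, fixing the zeros of $X_h$, which pulls $\psi$ back to a positive multiple of $h$.

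Let $V'$ be the push-forward of $V|_{\theta+\e}$ by $e^{(1-\e)\kappa X_h}$, which is tangent to $\xi$. For nearby points $q,q'\in M_0$ define $\Psi(q,q')$ by $e^{u'V}e^{uV'}q'=e^{\Psi R}q$. On the diagonal, $\Psi=0$ and $d_{q'}\Psi=\vartheta$. With $q_r=e^{rX_h}q$, equation \eqref{eq:psi} reads
\[ \psi(q,\theta)=\Psi(q,q_\kappa)=\int_0^\kappa d_{q'}\Psi(q,q_r)\,X_h(q_r)\,dr. \]
Now $h(q_r)$ is a positive multiple of $h(q)$, and $X_h(q_r)$ is the image of $X_h(q)$ under the flow. The components of $X_h$ are, up to order and sign, $\sigma=(h,X_1h,X_2h)$. Expanding $d_{q'}\Psi-\vartheta$ along $q_r$ gives
\[ \psi=\kappa U\Big(h+\kappa\sum a_{ij}\sigma_i\sigma_j\Big), \]
with $U>0$ and $a_{ij}$ smooth in $(\kappa,q,\theta)$ up to $\kappa=0$.

We conclude with Moser's method. Let $h_t=h+t\kappa\sum a_{ij}\sigma_i\sigma_j$. The triple $(h_t,X_1h_t,X_2h_t)$ is obtained from $\sigma$ by a smooth matrix $I+O(\kappa)$. Hence
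\[ \dd_th_t=b_0h_t+b_1X_1h_t+b_2X_2h_t, \]
with coefficients which vanish where $\sigma$ does. The flow $\Phi_t$ of $-b_1X_1-b_2X_2$ satisfies $\dd_t(h_t\circ\Phi_t)=(b_0h_t)\circ\Phi_t$. So $\psi\circ\Phi_1$ is a positive multiple of $h$.
\end{proof}

Take first $h=0$. Every closed characteristic is then resonant, with $\tw=n$, and Theorem \ref{thm:prol} attaches a disc bundle along its boundary. The Thom isomorphism gives
\[ H_*(\SE_1;\Z/2)\cong H_*(\SE^f_1;\Z/2)\oplus H_{*-n+1}(M;\Z/2). \]
The pair $(\SE_1,\SE^g_1)$ is $(n-2)$-connected and, by this formula, not $(n-1)$-connected. So $s$ is not injective on $\pi_{n-1}$. The cases $n=j$ and $n=j+1$ prove the sharpness claimed in Theorem \ref{thm:range}. For $n=1$ we recover the extra components found in \cite{PP}.

Finally take $n=1$ and $h\ge0$, with an arbitrary closed set $C\sse M_0$ as its zero set. Then $\SE_1\simeq\SE^f_1\sqcup(C\times S^1)$. If $C$ is a Cantor set, this closed Engel manifold contains uncountably many pairwise non-isotopic Engel knots in a single formal class.

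\end{document}
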